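\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\crn}{\operatorname{cr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Drawings of complete graphs in almost all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hill's formula gives the crossing number of $K_n$ in the sphere, and the Map Colour Theorem says in which surfaces this number is zero. About $n^2/4$ surfaces lie between these extremes. We determine the crossing number of $K_n$ in almost all of them, up to an error $O(n\log n)$. For each $c>0$, in the surfaces of Euler genus $\gamma\ge cn^2$ the main term is the maximum of finitely many linear forms in $n^2$ and $\gamma$. Their coefficients are rational, they do not depend on orientability, and they can be computed from $c$. We find these forms explicitly for $\gamma\ge n^2/10$. For $\gamma\ge(1/8+o(1))n^2$ we obtain the exact value, which is $\max\{0,\binom{n-3}{2}-3\gamma\}$, and we show that $1/8$ is best possible.
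\end{abstract}

\maketitle

\section{Introduction}

The crossing number of the complete graph $K_n$ in the sphere is $\frac14\lfloor\frac n2\rfloor\lfloor\frac{n-1}2\rfloor\lfloor\frac{n-2}2\rfloor\lfloor\frac{n-3}2\rfloor$. This was conjectured by Hill~\cite{HH}, and recently proved in~\cite{OpenAI}; see also~\cite{Balko}.

One would like to have a similar answer for the crossing number $\crn_\Sigma(K_n)$ in every closed connected surface $\Sigma$. For the projective plane, the upper bound of Koman~\cite{Koman} was improved by Elkies~\cite{Elkies} using random geodesic drawings. Arroyo, McQuillan, Richter, Salazar, and Sullivan~\cite{AMRSS} showed that these drawings are not asymptotically optimal either, and so even the natural guess for the leading term is wrong. In this paper we show that for almost all surfaces there is a formula after all.

\subsection{Drawings of $K_n$ in surfaces of large genus}
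Let $\gamma=2-\chi(\Sigma)$ be the Euler genus of $\Sigma$. For a graph $G$ with $n\ge3$ vertices and $e$ edges, put $t=n-\chi(\Sigma)$. Deleting one edge at each crossing and applying Euler's formula gives Kainen's bound~\cite{Kainen}:
\begin{equation}\label{eq:kainen}
\crn_\Sigma(G)\ge e-3t.
\end{equation}
For $K_n$ the right hand side is $\binom{n-3}2-3\gamma$. By the Map Colour Theorem~\cite{Ringel}, if $n\ne7$ then $K_n$ embeds in $\Sigma$ exactly when this number is at most $0$. Thus the surfaces of interest are those with $\gamma$ up to about $n^2/6$. Only a proportion $6c+o(1)$ of them have $\gamma<cn^2$.

Kainen conjectured that \eqref{eq:kainen} is an equality for $K_n$ in the last orientable surface in which its right hand side is nonnegative. Sun~\cite{Sun} proved this and its nonorientable analogue, apart from a few small exceptions. These drawings have at most four crossings. For smaller genus, Shahrokhi, Sz\'ekely, S\'ykora, and Vrt'o~\cite{SSSV} gave bounds that agree up to polylogarithmic factors. Hubard, de Mesmay, and Parlier~\cite{HMP} showed that the order of magnitude in the orientable surface of genus $g\ge 2$ is $n^4\log^2g/g$, for $g$ up to a small multiple of $n$. We know of no published result that gives the leading term when $\gamma/n^2$ tends to a constant in $(0,1/6)$.

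\subsection{Our main results}
We keep the notation $e$ and $t$ from \eqref{eq:kainen}.

\begin{theorem}\label{thm:main}
There is a convex function $\varphi:[0,\infty)\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] For each positive integer $M$, on $[0,M]$ the function $\varphi$ is the maximum of finitely many affine functions with rational coefficients. There is an algorithm that computes them from $M$.
\item[(b)] Every graph $G$ with at least three vertices satisfies $\crn_\Sigma(G)\ge t\,\varphi(e/t)$, for every surface $\Sigma$.
\item[(c)] For each $c>0$ and every surface $\Sigma$ of Euler genus at least $cn^2$,
\[
\crn_\Sigma(K_n)=t\,\varphi(e/t)+O_c(n\log n).
\]
\end{enumerate}
\end{theorem}

In particular, if $\gamma/n^2\to c>0$ then $\crn_\Sigma(K_n)/n^2$ tends to $c\,\varphi(1/(2c))$. This limit is a convex, piecewise linear function of $c$, and it is the same for orientable and nonorientable surfaces. Parts (b) and (c) also show that $\varphi$ is the best possible replacement for \eqref{eq:kainen} at every density $e/t$.

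The first three pieces of $\varphi$ can be found by hand.

\begin{theorem}\label{thm:first}
For $0\le x\le5$ we have $\varphi(x)=\max\{0,\ x-3,\ (7x-25)/3\}$. Hence if $\gamma\ge n^2/10$, then
\[
\crn_\Sigma(K_n)=\max\Bigl\{0,\ \frac{n^2}2-3\gamma,\ \frac{7n^2}6-\frac{25\gamma}3\Bigr\}+O(n\log n).
\]
\end{theorem}

For about a quarter of the surfaces in which $K_n$ does not embed, we remove the error term.

\begin{theorem}\label{thm:exact}
For each $\delta>0$ and all sufficiently large $n$, every surface $\Sigma$ of Euler genus $\gamma\ge(1/8+\delta)n^2$ satisfies
\[
\crn_\Sigma(K_n)=\max\Bigl\{0,\ \binom{n-3}2-3\gamma\Bigr\}.
\]
\end{theorem}

Thus the equality that Kainen conjectured for one surface holds for quadratically many. The constant $1/8$ cannot be lowered: by Theorems~\ref{thm:main} and~\ref{thm:first}, inequality \eqref{eq:kainen} is strict whenever $e>4t$.

\subsection{Structure of the rest of this paper}
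In Section~\ref{sec:model} we introduce periodic chord diagrams, define $\varphi$, and describe two operations on drawings. Theorem~\ref{thm:main} is derived in Section~\ref{sec:main} from three claims about diagrams, which are proved in Section~\ref{sec:claims}. Sections~\ref{sec:first} and~\ref{sec:exact} contain the proofs of Theorems~\ref{thm:first} and~\ref{thm:exact}. In Section~\ref{sec:remarks} we discuss what remains open, including the case of the projective plane.

\section{Chord diagrams and drawings}\label{sec:model}

Graphs are finite and simple. Surfaces are closed, and connected unless we say otherwise. In a drawing the edges are simple arcs, and they meet only at common ends and at finitely many transversal crossings of two edges. Let $D$ be a drawing in a surface $S$ of a graph with vertex set $V$. We write $e(D)$ and $\crn(D)$ for its numbers of edges and crossings, and we call
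\[
t(D)=|V|-\chi(S)=-\chi(S\setminus V)
\]
its \emph{area}. These three numbers are additive over disjoint unions of surfaces.

\subsection{The auxiliary model}
Let $\HH$ be the hyperbolic upper half-plane and let $\Gamma=\mathrm{PSL}_2(\Z)$. The $\Gamma$-translates of the ideal triangle with vertices $0,1,\infty$ form the \emph{Farey tessellation}. A \emph{chord} is a geodesic with both ends in $\Q\cup\{\infty\}$. Its \emph{length} is the number of Farey edges that it crosses. A chord of length at most $L$ joins two vertices of a strip of at most $L+1$ triangles, so each triangle meets only finitely many such chords.

Let $\Gamma(N)$ denote the principal congruence subgroup of level $N$, and put $F=\Gamma(2)$. This is a free group of rank two and of index six in $\Gamma$, and $F\backslash\HH$ is a sphere with three punctures. If $H\le F$ has finite index, then $H\backslash\HH=S_H\setminus V_H$, where $S_H$ is an orientable surface and $V_H=H\backslash(\Q\cup\{\infty\})$. Here $|V_H|\ge3$ and $|V_H|-\chi(S_H)=[F:H]$. The group $F$ acts freely on $\HH$. It also acts freely on chords, since it has no torsion and only the identity fixes two rational points.

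An \emph{$L$-diagram} is a pair $\Delta=(H,E)$, where $H\le F$ has finite index and $E$ is an $H$-invariant set of chords of length at most $L$. A \emph{diagram} is an $L$-diagram for some $L$. Put $t(\Delta)=[F:H]$. Let $e(\Delta)$ be the number of $H$-orbits in $E$, and let $\crn(\Delta)$ be the number of $H$-orbits of unordered crossing pairs in $E$. The \emph{profile} of $\Delta$ is the point
\[
\bigl(e(\Delta)/t(\Delta),\ \crn(\Delta)/t(\Delta)\bigr).
\]
It does not change if $H$ is replaced by a subgroup of finite index. For instance, the empty set has profile $(0,0)$, and the set of all Farey edges has profile $(3,0)$.

Let $P_L$ be the convex hull of the profiles of all $L$-diagrams. We define
\[
b_L(\lambda)=\sup_{(x,y)\in P_L}(\lambda x-y)
\qquad\text{and}\qquad
\varphi(x)=\inf\Bigl\{y:(x,y)\in\bigcup_LP_L\Bigr\}.
\]
There are infinitely many $F$-orbits of chords, so the first coordinates of profiles are unbounded. As the sets $P_L$ are nested, $\varphi$ is finite and convex on $[0,\infty)$.

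\subsection{Two operations on drawings}
Let $G[m]$ be obtained from $G$ by replacing each vertex with $m$ vertices and each edge with a $K_{m,m}$. The first operation is a branched covering of the kind used for embeddings by Bouchet~\cite{Bouchet} and Archdeacon~\cite{Archdeacon}.

\begin{observation}\label{obs:blow}
Let $D$ be a drawing in an orientable surface of a graph $G$ with at least three vertices. There is an integer $Q\ge1$ such that, for every positive $m\equiv1\pmod Q$, the drawing $D$ lifts to a drawing $D[m]$ of $G[m]$ in a cover with deck group $\Z_m^2$, branched only at the vertices. In particular $e$, $\crn$, and $t$ are all multiplied by $m^2$. The subgroup $\langle(0,1)\rangle$ acts simply transitively on the preimages of each vertex.
\end{observation}

\begin{proof}
Let $S$ be the surface and let $V=\{1,\dots,N\}$. Choose nonzero integers $\omega_v$ proportional to $1/\prod_{w\ne v}(v-w)$, and put $g_v=\omega_v\cdot(1,v)$. Since $N\ge3$, Lagrange interpolation gives $\sum_vg_v=0$. Hence there is a homomorphism $H_1(S\setminus V;\Z)\to\Z_m^2$ that sends the positive loop around each $v$ to $g_v$. Take the corresponding cover.

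With $Q=N!\prod_v|\omega_v|$, any two of the vectors $g_1,\dots,g_N,(0,1)$ form a basis of $\Z_m^2$. So $v$ has $m$ preimages, each with stabilizer $\langle g_v\rangle$, and the last assertion follows. The deck group permutes the $m^2$ lifts of an edge $uv$ simply transitively. As $\langle g_u\rangle\cap\langle g_v\rangle=0$, no two of them have the same ends, and so they form a $K_{m,m}$.
\end{proof}

The second operation is \emph{merging} two vertices of a drawing in a possibly disconnected oriented surface. We attach a tube, compatible with the orientation, with one end next to each vertex. We then draw an edge between the two vertices along the tube, and contract it. This creates no crossings and increases the area by $1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need three statements, whose proofs are postponed to the next section. The first says that diagrams of bounded length are governed by a finite linear program. The other two let us pass between diagrams and drawings.

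\begin{claim}\label{cla:polygon}
The set $P_L$ is the convex hull of finitely many rational points, which can be computed from $L$.
\end{claim}

\begin{claim}\label{cla:realize}
If $(x,y)$ is the profile of a diagram, then some graph with at least three vertices has a drawing $D$ in an orientable surface with $e(D)=x\,t(D)$ and $\crn(D)\le y\,t(D)$.
\end{claim}

\begin{claim}\label{cla:bound}
Let $k$ be a positive integer, $L\ge12k3^k$, and $0\le\lambda\le k$. Every drawing $D$ of a graph with at least three vertices satisfies
\[
\lambda e(D)-\crn(D)\le b_L(\lambda)\,t(D).
\]
\end{claim}

For $k$, $L$, and $\lambda$ as in Claim~\ref{cla:bound}, the last two claims give
\begin{equation}\label{eq:all}
\lambda x-y\le b_L(\lambda)\quad\text{for the profile $(x,y)$ of every diagram.}
\end{equation}

We also use Wilson's theorem~\cite{Wilson}: if $G$ has $f\ge1$ edges, then $K_q$ decomposes into edge-disjoint copies of $G$ for all sufficiently large $q\equiv1\pmod{2f}$.

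\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Given $M$, find $L_0$ and $(x_0,y_0)\in P_{L_0}$ with $x_0\ge M+1$. Take a positive integer $k\ge y_0$, and put $L=\max\{L_0,12k3^k\}$. Let $\psi$ be the convex function whose graph is the lower boundary of $P_L$. Then $\psi\ge0$, $\psi(0)=0$, and $\psi(x_0)\le k$. So at each $x\in[0,M]$ the function $\psi$ has a supporting line of slope $\lambda\in[0,k]$. That is, $\psi(x)=\lambda x-b_L(\lambda)$.

By \eqref{eq:all} we get $\varphi(x)\ge\psi(x)$, and the opposite inequality holds by definition. Thus $\varphi=\psi$ on $[0,M]$, and (a) follows from Claim~\ref{cla:polygon}.

For (b), take $M\ge x=e/t$. With the same $\lambda$, Claim~\ref{cla:bound} gives $\crn(D)\ge t(\lambda x-b_L(\lambda))=t\varphi(x)$ for every drawing $D$ of $G$ in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By (b) we only need an upper bound. We may assume that $n$ is large and, by the Map Colour Theorem, that $e>3t$. Fix an integer $M\ge1/c$. All implied constants below depend only on $M$. We show the following.

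\medskip
\noindent$(*)$ {\sl For every real $\tau$ with $3\le e/\tau\le M$, there is a drawing of $K_n$ in an orientable surface with area $\tau+O(n\log n)$ and at most $\tau\varphi(e/\tau)+O(n\log n)$ crossings.}
\medskip

This is enough. Indeed, $e/t\le M/2$, so we can take $\tau=t-Cn\log n$, with $C$ so large that the area is at most $t-1$. Adding handles or crosscaps then gives a drawing in $\Sigma$. By (a), we have $\tau\varphi(e/\tau)=t\varphi(e/t)+O(n\log n)$.

To prove $(*)$, put $x=e/\tau$ and let $L$ be as in the previous proof. The vertices of $P_L$ are profiles, and so is $(3,0)$. Hence
\[
(x,\varphi(x))=\mu\,(x_1,y_1)+(1-\mu)(x_2,y_2)
\]
for some $\mu\in[0,1]$ and two profiles with $x_1,x_2\ge3$, taken from a finite list that depends only on $M$. Claim~\ref{cla:realize} gives corresponding drawings $D_1,D_2$ of graphs $G_1,G_2$. Let $Q$ be as in Observation~\ref{obs:blow} for both drawings. By Wilson's theorem there is a $q$ such that $K_q$ decomposes into copies of $G_1$, and also into copies of $G_2$. There is also an $r\ge2q^2$ such that $K_r$ decomposes into copies of $K_q$.

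\medskip
\noindent{\bf The pieces.} We partition the edges of $K_n$ into \emph{pieces} and \emph{loose edges}. At level $j$ there are $r^j$ disjoint cliques, each with $n_j\le n/r^j$ vertices, starting from $n_0=n$. If $n_j<r(Q+1)$, we declare all their edges loose and stop.

Otherwise, let $m=n_{j+1}$ be the largest integer with $m\le n_j/r$ and $m\equiv1\pmod Q$. Note that $m\ge2$. In each clique choose $r$ disjoint sets of $m$ vertices; these span the cliques of level $j+1$. Fewer than $rQ$ vertices of the clique are left out, and its edges at these vertices are declared loose. The edges between the $r$ sets form a $K_r[m]$, which we decompose into copies of $K_q[m]$. These copies are the pieces of level $j$.

Each level contributes $O(n)$ loose edges, so their total number is $\ell=O(n\log n)$. Each vertex lies in $O(\log n)$ pieces.

\medskip
\noindent{\bf The two types.} List the pieces level by level, and let $w_1,w_2,\dots$ be their numbers of edges. A piece $K_q[m]$ has at most $q^2m^2/2\le r\binom m2$ edges. Every edge in a clique of the next level is loose or lies in a later piece. Hence $w_i\le\ell+\sum_{h>i}w_h$ for all $i$.

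Go through the list, and assign type $1$ to a piece if this keeps the number of edges of type $1$ at most $\mu\tau x_1$. Otherwise assign it type $2$. By induction, after step $i$ the shortfall from $\mu\tau x_1$ is at most $\ell+\sum_{h>i}w_h$. So the two types end up with $\mu\tau x_1+O(\ell)$ and $(1-\mu)\tau x_2+O(\ell)$ edges, respectively.

\medskip
\noindent{\bf The drawing.} Decompose each piece $K_q[m]$ of type $i$ into copies of $G_i[m]$, and draw each copy as $D_i[m]$ in a surface of its own. Each edge of type $i$ accounts for area $1/x_i$ and for at most $y_i/x_i$ crossings. Draw each loose edge in a sphere of its own; such a drawing has area $0$. The total area is $\tau+O(\ell)$, and there are at most $\tau\varphi(x)+O(\ell)$ crossings.

These drawings contain $O(n\log n)$ vertices in all. Merging all copies of each vertex of $K_n$ gives a drawing of $K_n$ in a connected orientable surface, and adds $O(n\log n)$ to the area. This proves $(*)$.
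\end{proof}

\section{Proofs of Claims~\ref{cla:polygon}--\ref{cla:bound}: from drawings to a linear program}\label{sec:claims}

The first proof uses a matching argument for free groups that appears in work of Bowen~\cite{Bowen}. Its role here resembles that of linear programming in Calegari's rationality theorem for stable commutator length~\cite{Calegari}.

\begin{proof}[Proof of Claim~\ref{cla:polygon}]
Let $a,b$ be free generators of $F$. Let $\alpha_1,\dots,\alpha_p$ represent the $F$-orbits of chords of length at most $L$. Choose a ball $B$ about the identity in the word metric, so large that $\alpha_i$ crosses $g\alpha_j$ only if $g\in B$. These data can be computed by listing strips of triangles.

A \emph{pattern} is a subset of $B\times\{1,\dots,p\}$. In an $L$-diagram $\Delta=(H,E)$, the pattern of the coset $Hh$ is $\{(g,i):g\in B,\ hg\alpha_i\in E\}$. If $z_\pi$ cosets have pattern $\pi$, then
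\begin{align*}
t(\Delta)&=\sum_\pi z_\pi,\qquad e(\Delta)=\sum_\pi z_\pi\,\bigl|\{i:(1,i)\in\pi\}\bigr|,\\
2\crn(\Delta)&=\sum_\pi z_\pi\,\bigl|\{(i,g,j):(1,i),(g,j)\in\pi\text{ and $\alpha_i$ crosses $g\alpha_j$}\}\bigr|.
\end{align*}
For $s\in\{a,b\}$ put $B_s=\{g\in B:sg\in B\}$, and let
\[
\pi^s=\{(g,i):g\in B_s,\ (sg,i)\in\pi\},\qquad \pi_s=\{(g,i)\in\pi:g\in B_s\}.
\]
If $Hh$ and $Hhs$ have patterns $\pi$ and $\pi'$, then $\pi^s=\pi'_s$. Since $s$ permutes the cosets,
\begin{equation}\label{eq:match}
\sum_{\pi:\ \pi^s=\sigma}z_\pi=\sum_{\pi:\ \pi_s=\sigma}z_\pi\qquad\text{for all $\sigma$ and all $s\in\{a,b\}$.}
\end{equation}

Conversely, let $z$ be a nonzero solution of \eqref{eq:match} in nonnegative integers. Take a set $Y$ with labels $\pi(y)$, in which $z_\pi$ elements have label $\pi$. By \eqref{eq:match}, for each $s\in\{a,b\}$ there is a permutation $y\mapsto ys$ of $Y$ with $\pi(y)^s=\pi(ys)_s$. As $F$ is free, these permutations define a right action of $F$ on $Y$.

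For $s\in\{a^{\pm1},b^{\pm1}\}$ and $g,sg\in B$, we have $(sg,i)\in\pi(y)$ if and only if $(g,i)\in\pi(ys)$. By induction on word length, for $g\in B$ we get that $(g,i)\in\pi(y)$ if and only if $(1,i)\in\pi(yg)$. So each orbit $yF$ gives an $L$-diagram, in which $H$ is the stabilizer of $y$ and $E=\{h\alpha_i:(1,i)\in\pi(yh)\}$. In this diagram $Hh$ has pattern $\pi(yh)$. Thus $z$ is the sum of the pattern counts of these diagrams.

The solutions $z\ge0$ of \eqref{eq:match} with $\sum z_\pi=1$ form an explicit rational polytope. Each of its vertices is a multiple of an integer solution. It follows that $P_L$ is the image of this polytope under the linear map given by the formulas for $e$ and $\crn$ above.
\end{proof}

The next proof uses the separability of double cosets~\cite{GR,Niblo}: if $A$ and $B$ are finitely generated subgroups of a free group and $g\notin AB$, then there is a normal subgroup $H_1$ of finite index with $g\notin ABH_1$.

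\begin{proof}[Proof of Claim~\ref{cla:realize}]
Let $(H,E)$ be the diagram. For $H'\le H$ of finite index, the chords in $E$ project to the edges of a multigraph $G(H')$ in $S_{H'}$, with vertex set $V_{H'}$. We can remove multiple points by a small perturbation, and self-crossings by cutting out closed subcurves. The number of crossings is then at most $y\,[F:H']$. So it suffices to find $H'$ for which $G(H')$ is simple.

First we remove loops. For a chord with ends $p/q$ and $r/s$ in lowest terms, the positive integer $|ps-qr|$ is $\Gamma$-invariant. Hence it takes finitely many values on $E$; let $N$ exceed all of them. If the two ends are equivalent under $\Gamma(N)$, then $N$ divides $ps-qr$. Replacing $H$ with $H\cap\Gamma(N)$, we may therefore assume that $G(H)$ has no loops.

Next we separate parallel edges. Let $H_u=\langle p_u\rangle$ denote the stabilizer in $H$ of $u\in\Q\cup\{\infty\}$. For each pair of distinct parallel edges $f,f'$ of $G(H)$, choose lifts with ends $u,v$ and $u,gv$, where $g\in H$. Since $f\ne f'$, we have $g\notin H_uH_v$. There are finitely many pairs, so some normal subgroup $H_1$ of finite index in $H$ satisfies $g\notin H_uH_vH_1$ for all of them.

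Let $H'\le H_1$. Suppose that lifts $h(u,v)$ of $f$ and $h'(u,gv)$ of $f'$ have the same ends in $G(H')$. Since $u$ and $v$ are not $H$-equivalent, $h'\in H'hH_u$ and $h'g\in H'hH_v$. This gives $g\in H_uH_vH_1$, a contradiction.

Finally we separate the lifts of a single edge. Let $d=[H:H_1]$, and let $H'$ be the intersection of $H_1$ with the kernel of $H\to H^{\rm ab}/dH^{\rm ab}$. Suppose that $h(u,v)$ and $h'(u,v)$ have the same ends in $G(H')$. Then $h^{-1}h'\equiv p_u^i\equiv p_v^j$ modulo $H'$, for some $i,j$. The elements $p_u,p_v$ represent loops around two distinct punctures, and there is a third puncture. So they are part of a basis of $H^{\rm ab}$, and hence $d$ divides $i$. Thus $p_u^i\in H'$, and the two lifts are the same edge of $G(H')$. We conclude that $G(H')$ is simple.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:bound}]
Write $b=b_L(\lambda)$. Since $(3,0)\in P_L$, we have $b\ge3\lambda\ge0$.

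\medskip
\noindent{\bf Reductions.} By passing to the orientation double cover, we may assume that the surface is orientable. Deleting an edge with more than $k$ crossings increases $\lambda e-\crn$, so we may assume that there is no such edge.

Now delete all isolated vertices, and all uncrossed components $K_2$ of the graph. If nothing is left, then $e\le|V|/2\le(t+2)/2\le3t$ and we are done. Otherwise it suffices to treat what is left, since deleting a $K_2$ lowers $\lambda e$ by $\lambda$ and $bt$ by $2b$.

Let $\Pi$ be the embedded multigraph obtained by turning crossings into vertices. Each component of $\Pi$ contains at least three original vertices. Take a regular neighbourhood of each component, and cap its boundary circles with discs. This does not increase the total area. So we may assume that $\Pi$ is connected, that its faces are discs, and that the set $V$ of original vertices has at least three elements. Let $S$ be the surface.

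\medskip
\noindent{\bf A triangulation in which all edges are short.} Cut each face of length at least four into triangles by a zigzag of diagonals. This adds at most two edges at each corner. In the resulting multigraph $\Pi'$, each face has length at most three and each crossing has degree at most $12$.

Each crossing is within distance $k$ of $V$ in $\Pi$. Let each crossing select an edge of $\Pi$ that leads closer to $V$. The selected edges form a forest rooted at $V$. A \emph{branch} consists of a forest edge at a root, together with all of its descendants. A branch contains at most $1+3+\dots+3^{k-1}<3^k$ crossings.

Enclose each branch in a thin disc that has the root on its boundary, so that these discs meet only at roots. The non-forest edges of $\Pi'$ leave such a disc at fewer than $12\cdot3^k$ points. Inside each disc, replace $\Pi'$ with disjoint arcs from the root to these points. This contracts the forest. The result $\Pi''$ has vertex set $V$, and its faces are discs of length at most three.

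An edge of $D$ passes through the discs at most $k$ times, and outside them it runs along edges of $\Pi''$. Push it slightly off these edges, and reroute each passage within its disc so that it meets each arc at most once. This is a homotopy in $S\setminus V$, after which the edge crosses $\Pi''$ at most $12k3^k\le L$ times.

While $\Pi''$ has a face of length one or two, delete an edge of this face. Since $|V|\ge3$, the other side of the edge is a different face, and the two faces do not both have length one. So they merge into a disc of length between one and three. We end with an ideal triangulation of $S\setminus V$, which each edge of $D$ crosses at most $L$ times, up to homotopy.

\medskip
\noindent{\bf The diagram.} This triangulation has $2t(D)$ triangles. Realize them as ideal hyperbolic triangles, glued with zero shear. Then $S\setminus V=H'\backslash\HH$ for a subgroup $H'\le\Gamma$ of index $6t(D)$, and the triangulation lifts to the Farey tessellation.

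Each lift of an edge of $D$ joins two distinct points of $\Q\cup\{\infty\}$. Let $E$ be the set of chords with these pairs of ends. A Farey edge that crosses a chord separates its ends, so all chords in $E$ have length at most $L$. Distinct lifts give distinct chords, because the graph is simple and only the identity fixes two rational points. If two chords cross, then their ends interlace, and so the corresponding lifts cross.

It follows that $(H'\cap F,E)$ is an $L$-diagram with profile $(e(D)/t(D),y)$, where $y\le\crn(D)/t(D)$. The claim now follows from the definition of $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:first}: the first three pieces}\label{sec:first}

The planar case of the inequality $3\crn\ge7e-25t$ is due to Pach, Radoi\v ci\'c, Tardos, and T\'oth~\cite{PRTT}. Diagrams give a short proof for all surfaces. The decomposition into complete polygons used below is familiar from the Ptolemy diagrams of~\cite{HJR}.

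\begin{proof}[Proof of Theorem~\ref{thm:first}]
Draw the tetrahedron, the cube, and the dodecahedron in the sphere, with all diagonals in all faces. The triples $(t,e,\crn)$ are $(2,6,0)$, $(6,24,6)$, and $(18,90,60)$. By Theorem~\ref{thm:main}(b), we have $\varphi(3)=0$, $\varphi(4)\le1$, and $\varphi(5)\le10/3$. The required upper bound follows by convexity.

By Claim~\ref{cla:realize} and \eqref{eq:kainen}, every profile satisfies $y\ge x-3$. It remains to show that every profile satisfies $7x-3y\le25$. By \eqref{eq:all} and Claim~\ref{cla:polygon}, some diagram $\Delta=(H,E)$ maximizes $7x-3y$ among all diagrams.

For any chord $\alpha$, let $w(\alpha)$ be the number of chords in $E$ that cross it. Only finitely many $H$-translates of $\alpha$ cross $\alpha$. Since $H$ is residually finite, after passing to a subgroup of finite index none of them does. Adding the orbit of $\alpha$ to $E$ then changes $7e-3\crn$ by $7-3w(\alpha)$, and removing it changes this number by $3w(\alpha)-7$. By maximality,
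\[
\alpha\in E\quad\text{if and only if}\quad w(\alpha)\le2.
\]

Suppose that $ac,bd\in E$ cross. Every chord crosses at least as many of $ac,bd$ as of $ab,cd$. The chords $ac$ and $bd$ cross each other, but they cross neither $ab$ nor $cd$. So $w(ab)+w(cd)\le w(ac)+w(bd)-2\le2$, and the same holds for $bc$ and $da$. Hence all four sides of the quadrilateral $abcd$ belong to $E$.

Extend $abcd$ to a maximal ideal polygon $R$ whose sides and diagonals all belong to $E$. As $w\le2$ on $E$, it has four or five vertices. Suppose that $uu'\in E$ crosses a side $pq$ of $R$, with $u$ separated from $R$ by $pq$. For each vertex $v\notin\{p,q,u'\}$ of $R$, the chord $uu'$ crosses $pv$ or $qv$. By the previous paragraph, $u$ is joined in $E$ to all vertices of $R$. This contradicts maximality, so the sides of $R$ are uncrossed.

Thus all crossings lie in complete quadrilaterals and pentagons with uncrossed sides. These polygons have disjoint interiors, since all their diagonals are crossed. Say that they form $n_4$ and $n_5$ orbits, respectively. Then $\crn(\Delta)=n_4+5n_5$. Comparing hyperbolic areas gives $2n_4+3n_5\le2t(\Delta)$. We can delete one diagonal from each quadrilateral and three from each pentagon so that no crossings remain, and so $e(\Delta)-n_4-3n_5\le3t(\Delta)$. Therefore
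\[
7e(\Delta)-3\crn(\Delta)\le21t(\Delta)+4n_4+6n_5\le25t(\Delta).
\]
The statement about $K_n$ now follows from Theorem~\ref{thm:main}(c), since $\gamma\ge n^2/10$ implies $e\le5t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}: drawings that attain Kainen's bound}\label{sec:exact}

We combine handles and edge flips, as in the proof of the Map Colour Theorem~\cite{Ringel}, with the absorption method for graph decompositions~\cite{BKLO}.

We use the following result of Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO}. For each $q$ there is an $\varepsilon_q>0$ with this property. If $W$ is a $d$-regular $q$-colourable graph with $d\ge2$, and $n\ge n_0(W)$, then every $n$-vertex graph of minimum degree at least $(1-\varepsilon_q)n$ decomposes into copies of $W$, provided that its degrees are divisible by $d$ and its number of edges is divisible by $e(W)$. It is important that $\varepsilon_q$ does not depend on $W$.

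\subsection{Partial solutions}
Take an embedding in a possibly disconnected surface whose faces are triangles and quadrilaterals, and draw both diagonals in each quadrilateral. We call the result a \emph{tiling}, and its quadrilaterals \emph{kites}. By Euler's formula, a tiling satisfies $\crn=e-3t$.

A \emph{partial solution} is a tiling together with a map from its vertices to $V(K_n)$ that sends edges injectively to edges. The preimages of a vertex $v$ are its \emph{sheets}. The edges in the image are \emph{used}. We name sheets by their images. We orient each orientable component when it is introduced, and list the vertices of its triangles in positive order. There are three moves.

\medskip
\noindent{\bf Join.} Let $(v,a,a')$ and $(v,b,b')$ be triangles at different sheets of $v$, and suppose that $ab'$, $a'b$, and $a'b'$ are unused. Replace the two triangles with
\[
(v,a,b'),\quad(v,b,a'),\quad(a,a',b'),\quad(b,b',a').
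\]
This attaches a tube to the surface and unites the two sheets of $v$.

\medskip
\noindent{\bf Tube.} Let $(a_1,a_2,a_3)$ and $(b_3,b_2,b_1)$ be triangles on six distinct vertices. Suppose that the six edges $a_ib_i$ and $a_{i+1}b_i$ are unused, with indices modulo $3$. Replace the two triangles with the six triangles $(a_i,a_{i+1},b_i)$ and $(b_{i+1},b_i,a_{i+1})$.

\medskip
\noindent{\bf Flip or cross.} Let two triangles share the edge $y$, and let their other vertices be the ends of an unused edge $z$. We may replace $y$ with $z$. Alternatively, we may draw $z$ across $y$ and obtain a kite.
\medskip

The moves do not split or unite any other sheets. They preserve the parity of the Euler characteristic, and whether or not the surface is orientable.

We shall make many choices greedily. A \emph{task} has a nonempty set of at most $30$ vertices of $K_n$, called its \emph{roots}. It also has a family of \emph{options}, each of which is a graph on the roots and at most $30$ further vertices. The task is \emph{$\beta$-flexible} if the following holds: for every set $B$ of at most $\beta n$ vertices and every graph $U$ of maximum degree at most $\beta n$, some option has no edge in $U$ and no further vertex in $B$.

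\begin{observation}\label{obs:greedy}
Let $0<180\sqrt\mu\le\beta\le1$, and let $n$ be large. Suppose that each vertex is a root of at most $\mu n$ tasks in a list of $\beta$-flexible tasks. Then there are pairwise edge-disjoint options, one for each task, such that each vertex lies in at most $3\sqrt\mu\,n$ of them.
\end{observation}

\begin{proof}
Treat the tasks in turn. Let $U$ be the union of the options chosen so far. Let $B$ be the set of vertices that have served at least $\sqrt\mu\,n$ times as a further vertex. There are at most $\mu n^2$ tasks, so $|B|\le30\sqrt\mu\,n$. Each vertex lies in at most $\mu n+\sqrt\mu\,n+1\le3\sqrt\mu\,n$ chosen options, so $U$ has maximum degree at most $180\sqrt\mu\,n$. Thus we can always continue.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\kappa=e-3t$. By the Map Colour Theorem we may assume that $\kappa\ge0$. By hypothesis, $\kappa\le(1/8-3\delta)n^2$. In view of \eqref{eq:kainen}, it suffices to find a partial solution in $\Sigma$ that uses every edge and has one sheet for each vertex.

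Let $T$ be the tetrahedron, and let $T'$ be the cube with its face diagonals, both regarded as tilings of the sphere. By Wilson's theorem, there is a $q$ such that $K_q$ decomposes into copies of the graph of $T$, and also into copies of the graph of $T'$. Choose $\eta>0$ small in terms of $\delta$ and $q$, and then $\rho>0$ small in terms of $\eta$. Next choose an integer $s$, large in terms of $\rho$, for which $T[s]$ and $T'[s]$ exist. Finally let $n$ be large.

\medskip
\noindent{\bf Step 1: the backbone.} Partition $V(K_n)$ into \emph{classes} whose sizes lie between $\eta n+1$ and $2\eta n$ and are congruent to $0$, $3$, or $4$ modulo $12$. By the Map Colour Theorem, the clique on each class triangulates an orientable surface. These triangulations form our first partial solution, the \emph{backbone}. For each $v$, fix a set $\mathcal T_v$ of at least $\eta n/3$ backbone triangles at $v$, any two of which meet only in $v$.

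Colour each backbone triangle red or blue at random. Put each edge outside the backbone into a graph $X$ with probability $\rho$. All these choices are independent. By Chernoff's bound, we can fix an outcome with the following properties.
\begin{enumerate}
\item[(i)] $X$ has maximum degree at most $2\rho n$, and any three or fewer vertices have at least $\rho^3n/2$ common neighbours in $X$.
\item[(ii)] Each $\mathcal T_v$ contains at least $\eta n/7$ red triangles.
\item[(iii)] For all $v$ and all distinct $a,a'$ outside the class of $v$, at least $\rho^3\eta n/7$ blue triangles $(v,b,b')\in\mathcal T_v$ satisfy $ab',a'b,a'b'\in X$.
\end{enumerate}

Every sheet created from now on will receive a \emph{marked} triangle that contains it, with different triangles for different sheets. Let $(v,a,a')$ be the marked triangle of a sheet of $v$. Then $a$ and $a'$ lie outside the class of $v$, because $va$ and $va'$ are not backbone edges. To \emph{attach} the sheet is to join this triangle with some $(v,b,b')\in\mathcal T_v$.

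We regard an attachment as a task with roots $v,a,a'$, whose options have the form $\{vb,vb',ab',a'b,a'b'\}$. Edge-disjoint options use different backbone triangles. A set $B$ and a graph $U$ as in the definition of flexibility exclude at most $4\beta n$ members of $\mathcal T_v$. So the task is $\beta$-flexible if it has more than $4\beta n$ options.

\medskip
\noindent{\bf Step 2: the absorbers.} List the edges of $X$, and insert six \emph{spare} edges after each of them. Choose the spare edges one at a time, outside $X$ and the backbone, so that all terms are distinct and any seven consecutive terms form a matching. We can keep each vertex on at most $24\rho n+1$ spare edges, since at most $n/2$ vertices can lie on $24\rho n$ of them. Call the edges in the list \emph{floating}.

Let $Z=\{z_1,\dots,z_6\}$ consist of six among seven consecutive terms. An \emph{absorber} for $Z$ has six vertices $a_1,a_2,a_3,b_1,b_2,b_3$, which are not ends of edges in $Z$. Denote the six edges $a_ib_i$ and $a_{i+1}b_i$ by $y_1,\dots,y_6$. The absorber consists of eight octahedra, each in its own sphere:
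\begin{itemize}
\item one with the face $(a_1,a_2,a_3)$, and one with the face $(b_3,b_2,b_1)$;
\item for each $i\le6$, one that contains $y_i$, in which the third vertices of the two faces at $y_i$ are the ends of $z_i$.
\end{itemize}
The remaining $18$ vertices are distinct from each other and from those already named. These octahedra are edge-disjoint, and none of their edges joins two ends of edges in $Z$.

The faces named above are \emph{reserved}, and we mark only other faces. To see that this is possible, take an octahedron with equator $1234$ and poles $N,S$, in which $N12$ and $S12$ are reserved. For the vertices $1,2,3,4,N,S$ we mark $N41$, $N23$, $S23$, $S41$, $N34$, $S34$, respectively.

Finding an absorber for $Z$ with no backbone or floating edge is a task whose roots are the $12$ ends of edges in $Z$. It is $\eta$-flexible, since we can choose the $24$ further vertices one by one, each time excluding only $O(\eta)n$ candidates. Each vertex is a root of $O(\rho)n$ such tasks. By Observation~\ref{obs:greedy}, there are edge-disjoint absorbers for all sets $Z$, with each vertex in $O(\sqrt\rho)n$ of them. Add them to the partial solution.

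If $\Sigma$ is nonorientable, also add one or two copies of the triangulation of the projective plane by $K_6$, on unused edges that are not floating. We add one copy if $\chi(\Sigma)$ is odd, and two if it is even. Their sheets can be given marked triangles by Hall's theorem.

Now attach all new sheets, using red triangles and unused edges that are not floating. By (ii), each task has at least $\eta n/8$ options. Observation~\ref{obs:greedy} applies with $\mu=O(\sqrt\rho)$, and the attachments use $O(\rho^{1/4})n$ edges at each vertex.

\medskip
\noindent{\bf Step 3: most of the edges.} Let $G$ consist of the edges that are neither used nor floating. Its minimum degree is at least $(1-3\eta)n$. Put $W=K_q[s]$ and $d=2e(W)$. For each $v$, let $f(v)\in[d,2d)$ be congruent to $\deg_G(v)$ modulo $d$. Note that $\sum_vf(v)$ is even.

We claim that $G$ has a subgraph $R$ with degrees $f(v)$. Take $R\subseteq G$ with as many edges as possible subject to $\deg_R\le f$, and call $v$ \emph{deficient} if $\deg_R(v)<f(v)$. The deficient vertices are independent in $G-R$, so there are at most $4\eta n$ of them. Hence $R$ has at least $(1-4\eta)dn/2$ edges. If the claim fails, then by parity there are deficient vertices $u$ and $v$, where $u=v$ is allowed if its deficiency is at least two. At most $16\eta dn$ edges of $R$ have an end that is not adjacent to both $u$ and $v$ in $G-R$. So some edge $xy$ of $R$ can be replaced with $ux$ and $vy$, a contradiction.

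All degrees of $G-R$ are divisible by $2e(W)$, so both divisibility conditions in~\cite{GKLMO} hold. Thus $G-R$ decomposes into copies of $W$, which we call \emph{blocks}. Each block can be drawn either as a disjoint union of copies of $T[s]$, or as a disjoint union of copies of $T'[s]$.

We mark faces in these copies as follows. The lifts of a face of $T$ or $T'$ fall into $s$ orbits under $\langle(0,1)\rangle$. For each vertex of $T$ or $T'$, choose an orbit over an incident face, with different orbits for different vertices. By Observation~\ref{obs:blow}, this gives each sheet a marked face of its own, and each sheet lies in at most eight marked faces. If the marked face of a sheet is a kite, delete one diagonal and mark a resulting triangle that contains the sheet.

Before these deletions each sheet has degree at least $3s$, so each vertex of $K_n$ lies in at most $3n/s$ of the marked faces. A block drawn with $T[s]$ has no kites. A block drawn with $T'[s]$ retains $(1-\frac4{3s})e(W)/4$ kites. If all blocks were of the second kind, there would be more than $(1/8-\delta)n^2>\kappa$ kites. So we can choose the kinds of the blocks so that the number $\kappa_0$ of kites satisfies
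\[
0\le\kappa-\kappa_0\le e(W).
\]
Add the blocks, drawn in this way, to the partial solution.

\medskip
\noindent{\bf Step 4: the leftover edges.} The unused edges that are not floating are the edges of $R$ and the deleted diagonals. There are at most $4n/s$ of them at each vertex. By (i), extending one of them to a $K_4$ by five edges of $X$ is a $(\rho^3/10)$-flexible task. Choose edge-disjoint extensions by Observation~\ref{obs:greedy}. Add each of them as a copy of $T$, with one marked face for each sheet.

Each vertex now lies in $O(n/\sqrt s)$ marked triangles of unattached sheets, and on $O(n/\sqrt s)$ used edges of $X$. Attach these sheets using blue triangles and unused edges of $X$. By (iii), each task has at least $\rho^3\eta n/8$ options, so Observation~\ref{obs:greedy} applies again.

\medskip
\noindent{\bf Step 5: absorption.} Every vertex now has one sheet. All unused edges are floating, and all spare edges are unused. The used edges form a connected graph, so the surface is connected. By Step 2, it is orientable if and only if $\Sigma$ is, and its area $t_0$ has the parity of $t$.

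Let $u$ be the number of unused edges. Then $\kappa_0=e-u-3t_0$, and so
\[
u-(\kappa-\kappa_0)=3(t-t_0)=6h
\]
for some integer $h$. As there are more than $e(W)$ spare edges, $h\ge0$.

Split the first $6h$ unused edges in the list into $h$ consecutive groups of six. Any two edges of $X$ are separated in the list by six spare edges. So each group lies within seven consecutive terms, and therefore has an absorber. In this absorber, flip each $y_i$ to $z_i$. The edges $y_i$ are then unused, and we use them in a tube move on the two remaining reserved faces.

Each of the other $\kappa-\kappa_0$ unused edges is an edge $z_i$ of some absorber, and this absorber is not one of the $h$ just used. Draw $z_i$ across the corresponding $y_i$. Different edges use different octahedra.

The result is a tiling whose graph is $K_n$ and which has $\kappa$ kites. Its area is $(e-\kappa)/3=t$, and it has the orientability of $\Sigma$. So its surface is $\Sigma$.
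\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Surfaces of small genus}
Our results do not determine the leading term of $\crn_\Sigma(K_n)$ for any fixed surface. In particular, the projective plane constant studied in~\cite{AMRSS,Elkies} remains unknown.

The proof shows where the difference lies. When $\gamma\ge cn^2$, the area spent on merging vertices is negligible. Local patterns can then be glued freely, and the linear equations \eqref{eq:match} are the only constraints that matter. In the projective plane the total area is $n-1$, and no tube can be afforded. Theorem~\ref{thm:main}(b) still holds there, but our construction gives no matching upper bound.

\subsection{The remaining pieces of $\varphi$}
Keep each edge of a drawing with probability $p$ and apply \eqref{eq:kainen}. By Claim~\ref{cla:realize}, this shows that $p^2\varphi(x)\ge px-3$ for $0<p\le1$. Hence $\varphi(x)\ge x^2/12$ for $x\ge6$, and $\varphi$ has infinitely many linear pieces.

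Each piece can be computed in principle, but the linear programs in Claim~\ref{cla:polygon} are far too large to solve in practice, and we have found only the first three. Is there a direct description of the corners of $\varphi$, and of the diagrams that attain them? Can the error term in Theorem~\ref{thm:main}(c) be reduced to $O_c(n)$?

\end{document}
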